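# Local Temperatures of Standard Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum modular Hamiltonian of a bounded region is known only for special models and special shapes. In this article, its leading behaviour on sharply localized excitations with lightlike momentum is studied in arbitrary quantum field theories, assuming only locality, translation covariance and positivity of the energy. The ratio of relative entropy and energy is shown to converge to an explicit, model-independent function of the light ray. This holds for double cones, for an open class of convex regions without symmetry, for non-normal rays near the boundary of any smooth region, and for any finite union of intervals in a chiral theory. For the regular tetrahedron, the ratio depends on the model. The proofs rest on two entropy-energy inequalities for standard subspaces.

## 1. Introduction

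The vacuum of a quantum field theory is a thermal state for the modular group of every local algebra, but it is rarely known how this group acts. For a wedge it consists of Lorentz boosts [BW75], which gives the Unruh temperature $1/(2\pi\delta)$ at distance $\delta$ from the edge. For a double cone it is approximated by boosts near the boundary [Fre85], and in a conformal theory it is a conformal flow [HL82, BGL93]. In the interior of a region and without conformal symmetry, even free fields are difficult. See [BCM23] for numerical results and [AF26] for a recent treatment of the massive field on an interval.

The modular operator of an algebra $\mathcal M$ with standard vector $\Omega$ depends only on the standard subspace $H=\overline{\mathcal M_{\rm sa}\Omega}$. Correa da Silva and Lechner [CL25] have developed a theory of inclusions of such subspaces. Their main examples come from bounded analytic functions of a positive generator, and they analyze the size of the relative symplectic complements, which are the models for local subspaces. Here analytic functions of the momentum operators are used to find the modular Hamiltonian of a local subspace to leading order.

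The question we address was raised by Arias, Blanco, Casini and Huerta [ABCH17]. Let $u_n$ be unitaries localized in regions shrinking to a point $x$ of a region $O$. Suppose that the energies $\mathcal E_n$ of the states $\omega_n$ given by $u_n\Omega$ diverge, and that the direction of their mean momenta tends to a lightlike vector $p=(1,\mathbf p)$. The *local inverse temperature* is the limit

$$\beta(x,p)=\lim_{n\to\infty}\frac{S_O(\omega_n\|\omega)}{\mathcal E_n},\tag{1.1}$$

where $S_O(\,\cdot\,\|\omega)$ is the relative entropy with respect to the vacuum on the algebra of $O$. It was proposed in [ABCH17] that $\beta$ is to a large extent independent of the theory, and [ACHP17] derives an eikonal problem for it in free theories. General estimates relating modular operators and energy are known [BDL90, Lon25, HLM26], as are bounds by reference regions [CMS26]. To our knowledge, the existence of the limit (1.1) in a general theory has not been established for any bounded region.

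We prove that the limit exists and is universal for a large class of regions, and we compute it. For the double cone over a ball of radius $R$, every theory has the conformal value $\beta=\pi(R^2-|\mathbf x|^2)/R$ at $x=(0,\mathbf x)$, whether or not it is massive or interacting. For sufficiently round convex sets $B$,

$$\beta(x,p)=2\pi\inf_{\nu,\nu'}\frac{h(\nu)(1-\nu'\cdot\mathbf p)+h(\nu')(1+\nu\cdot\mathbf p)}{1+\nu\cdot\nu'},$$

where $h$ is the support function of $B-\mathbf x$ and $\nu\neq-\nu'$ are unit vectors. Near any smooth boundary, the temperature of a non-normal ray is $\frac1{2\pi\delta}+\frac{k}{4\pi}+o(1)$, where $k$ is the normal curvature in its direction. In all these cases the modular group acts on the excitations, for modular times of order $1/\mathcal E_n$, as time translation with speed $\beta$.

Section 2 fixes the setting. In Section 3 we prove upper and lower bounds on the modular Hamiltonian of an abstract standard subspace $H$ in terms of analytic families of contractions that move a vector into $H'$ or keep it in $H$. They yield a converse to the Bekenstein bound, and they prove the multi-interval formula conjectured in [ABCH17] for all chiral theories.

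In Section 4 we show that the local temperature of any region is bounded on both sides by conformal Killing charges, although the theory need not have any conformal or Lorentz symmetry. In Section 5 we show that the two bounds meet for the regions mentioned above. This is the main result, Theorem 5.2.

In Section 6 we show that some restriction on the shape is necessary in our setting: two free theories behave differently at the centre of a regular tetrahedron.

## 2. Standard Subspaces and Localized Excitations

### 2.1. Modular Data

We use the notation of [CL25], with scalar products antilinear in the first entry. A standard subspace $H\subset\mathcal H$ has a Tomita operator $S=J\Delta^{1/2}$ on $\mathbb C[H]=H+iH$. Its symplectic complement $H'$ has modular data $J,\Delta^{-1}$. For $\psi=h_1+ih_2$ with $h_j\in H$ we write $\psi^*:=S\psi=h_1-ih_2$. The modular Hamiltonian is normalized as

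$$K:=-\tfrac1{2\pi}\log\Delta .$$

The quadratic form of a selfadjoint operator $A$ is written $\langle A\rangle_\psi$, without normalizing $\psi$. The negative part of $K$ is dominated by $\Delta$, so $\langle K\rangle_\psi\in(-\infty,\infty]$ on $\mathbb C[H]$. Since $\lambda-1-\log\lambda\ge0$, the form

$$\mathcal S(\psi):=\langle K\rangle_\psi+\tfrac1{2\pi}\big(\|\psi^*\|^2-\|\psi\|^2\big)\tag{2.1}$$

is positive. If $H=\overline{\mathcal M_{\rm sa}\Omega}$ and $u\in\mathcal M$ is unitary, then $2\pi\langle K\rangle_{u\Omega}$ is Araki's relative entropy of the state given by $u\Omega$ with respect to the state given by $\Omega$.

### 2.2. Nets and Regions

On $\mathbb R^{1+d}$ we use the product $z\cdot w=z_0w_0-\mathbf z\cdot\mathbf w$, and $V_+$ is the open forward cone. Lightlike vectors are understood to be nonzero and future directed. For $a-b\in V_+$, the double cone with tips $a,b$ is $D(a,b)=(a-V_+)\cap(b+V_+)$.

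Throughout, $U(z)=e^{iz\cdot P}$ is a unitary representation of $\mathbb R^{1+d}$ with spectrum in $\overline{V_+}$. A *net* is an inclusion preserving map $D\mapsto H(D)$ from double cones to closed real subspaces such that $U(z)H(D)=H(D+z)$. It is *local* if $H(D_1)\subset H(D_2)'$ for spacelike separated $D_1,D_2$.

Let $B\subset\mathbb R^d$ be open and bounded, and $\delta(\mathbf x):=\operatorname{dist}(\mathbf x,\mathbb R^d\setminus B)$. The region with base $B$ and its causal complement are

$$O=\{(t,\mathbf x):|t|<\delta(\mathbf x)\},\qquad O'=\{(t,\mathbf x):|t|<\operatorname{dist}(\mathbf x,B)\}.$$

Two intersecting open balls with centres $\mathbf c,\mathbf c'$ and radii $\rho,\rho'$ define the double cone $D((\rho,\mathbf c),(-\rho',\mathbf c'))$. It lies in $O$ if both balls lie in $B$, and in $O'$ if both are disjoint from $B$.

**Definition 2.1.** A standard subspace $H$ is *associated with* $O$ if $H(D)\subset H$ for all $D\subset O$, and $H(D)\subset H'$ for all $D\subset O'$.

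This covers the v. Neumann algebra of $O$ in the vacuum sector of any local theory with the Reeh–Schlieder property, whether it is defined by additivity or by duality. Whenever a region $O$ is given, $H$ is associated with it and $K$ is the modular Hamiltonian of $H$.

### 2.3. Excitations

**Definition 2.2.** Let $x\in O$ and let $p$ be lightlike. An *excitation at* $(x,p)$ is a sequence of finite energy vectors $\psi_n\in\mathbb C[H(D_n)]$, with $D_n\subset O$ shrinking to $x$, such that

$$\|\psi_n\|+\|\psi_n^*\|\to0,\qquad\langle P\rangle_{\psi_n}\to p .$$

The unitaries in (1.1) give the excitation $\psi_n=\mathcal E_n^{-1/2}u_n\Omega$, and then $\beta=2\pi\lim\langle K\rangle_{\psi_n}$.

Let $p_0=1$ and let $\sigma_n$ be the spectral measure of $P$ in $\psi_n$. Then $\int d\sigma_n\to0$ and $\int q\cdot p\,d\sigma_n(q)\to0$, and $q\cdot p\geq0$ on $\overline{V_+}$. Hence

$$\int q_0|f(q)|\,d\sigma_n(q)\to0\tag{2.2}$$

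for every bounded Borel function $f$ that tends to $0$ as $q_0\to\infty$ and $q/q_0\to p$.

**Lemma 2.3.** *Let $d\ge2$. If the net is local and Poincaré covariant, and every $H(D)$ contains a vector that is not translation invariant, then there are excitations at every $(x,p)$.*

*Proof.* Take $x=0$. By smearing, every $H(D)$ contains a non-invariant vector $h$ with $(iP_0)^kh\in H(D)$ for all $k$. The energy spectrum of $h$ is unbounded. Otherwise $\operatorname{Im}\langle h,U(z)h\rangle$ would be entire in $z$, hence zero by locality, and differentiation would give $\langle P_0\rangle_h=0$.

Normalizing the vectors $(iP_0)^kh$, we find unit vectors of arbitrarily large energy in each $H(D)$. Choose one with energy at least $n$, localized within distance $e^{-2n}$ of $0$. Rotate it so that its mean spatial momentum is a nonnegative multiple of $\mathbf p$, boost it along $\mathbf p$ with rapidity $n$, and rescale it to energy $p_0$. ∎

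## 3. Analytic Families and Entropy-Energy Inequalities

Endomorphisms of a standard subspace are characterized by analyticity in the modular parameter [Bor92, AZ05]. We apply the underlying interpolation argument to a single vector, and then differentiate at a boundary point where it is sharp. The second step uses a form of the Julia–Carathéodory lemma. Boundary values on $\mathbb R$ are always understood almost everywhere.

**Lemma 3.1.** *Let $g$ be holomorphic on the upper half plane $\mathbb C_+$ with $|g|\le1$. Assume $g(t)=1+i\gamma t+o(t)$ for real $t\to0$, with $\gamma\in\mathbb R$. Then*

$$g(i\varepsilon)=1-\gamma\varepsilon+o(\varepsilon),\qquad\gamma=\frac1\pi\int_{\mathbb R}\frac{1-\operatorname{Re}g(t)}{t^2}\,dt\ \ge0 .$$

*Proof.* The function $(1-g(\tau))/\tau$ is of Smirnov class and has bounded boundary values, so it is their Poisson integral. These values tend to $-i\gamma$ at $0$, which gives the first claim. The second follows by monotone convergence in Poisson's formula for $(1-\operatorname{Re}g(i\varepsilon))/\varepsilon$. ∎

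For measurable $E\subset\mathbb R$ with $0\notin\overline E$, we put

$$\mu(E):=\int_E\frac{dt}{t^2},\qquad\theta(\tau):=\int_E\Big(\frac1{t-\tau}-\frac1t\Big)dt .$$

Then $0\le\operatorname{Im}\theta\le\pi$ on $\mathbb C_+$. The boundary values of $\operatorname{Im}\theta$ are $\pi$ on $E$ and $0$ off $E$, and $\theta(\tau)=\mu(E)\tau+O(\tau^2)$ near $0$.

**Theorem 3.2.** *Let $H$ be a standard subspace and $\psi=h_1+ih_2\in\mathbb C[H]$, and let $c\in\mathbb R$ satisfy $\|\psi^*\|\le e^{\pi c}\|\psi\|$. Let $V$ be a holomorphic family of contractions on $\mathbb C_+$ with strong boundary values such that*

$$\langle\psi,V(t)\psi\rangle=\|\psi\|^2+it\,\mathcal E+o(t),\qquad t\to0,$$

*for some $\mathcal E\in\mathbb R$. Let $E$ be as above, with $\mu(E)>0$.*

*a) If $V(t)h_1,V(t)h_2\in H'$ for $t\in E$, then*

$$\mu(E)\langle K-c\rangle_\psi+\frac1{2\pi}\int_{\mathbb R\setminus E}\big\|e^{i\theta(t)(K-c)}\psi-V(t)\psi\big\|^2\frac{dt}{t^2}\ \le\ \mathcal E.\tag{3.1}$$

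*b) If $V(t)h_1,V(t)h_2\in H$ for $t\notin E$, then $\mu(E)\langle K+c\rangle_\psi\ge\mathcal E$.*

*Proof.* Normalize $\|\psi\|=1$. As $V(t)$ is a contraction, $\|V(t)\psi-\psi\|^2=o(t)$. If $A$ is selfadjoint with $\langle|A|\rangle_\psi<\infty$, then also $\|e^{i\theta(t)A}\psi-\psi\|^2=o(t)$. Therefore

$$\langle e^{i\theta(t)A}\psi,V(t)\psi\rangle=1+it\big(\mathcal E-\mu(E)\langle A\rangle_\psi\big)+o(t).\tag{3.2}$$

a) Let $\chi$ have compact spectral support for $K$. The function $\langle e^{i\overline{\theta(\tau)}(K-c)}\chi,V(\tau)\psi\rangle$ is bounded and holomorphic on $\mathbb C_+$. Its boundary values off $E$ are bounded by $\|\chi\|$. The same holds on $E$, because there

$$\|e^{\pi(K-c)}V(t)\psi\|=e^{-\pi c}\|S_{H'}V(t)\psi\|=e^{-\pi c}\|V(t)\psi^*\|\le1 .$$

By the maximum principle, $G(\tau):=e^{-i\theta(\tau)(K-c)}V(\tau)\psi$ is well defined and holomorphic, with $\|G\|\le1$.

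With $\eta:=\operatorname{Im}\theta(i\varepsilon)\sim\mu(E)\varepsilon$, Lemma 3.1 now gives

$$\|e^{-\eta(K-c)}\psi\|\ge|\langle\psi,V(i\varepsilon)\psi\rangle|=1-O(\varepsilon).$$

So $\langle1-e^{-2\eta(K-c)}\rangle_\psi/2\eta$ is bounded above as $\eta\to0$, and $\langle K\rangle_\psi<\infty$ by monotone convergence. We may thus use (3.2) with $A=K-c$ and apply Lemma 3.1 to $g=\langle\psi,G\rangle$. Since $2(1-\operatorname{Re}g)\ge\|G-\psi\|^2$, this yields (3.1).

b) We may assume $\langle K\rangle_\psi<\infty$. Consider $\tilde G(\tau):=e^{-i\theta(\tau)(K-c)-\pi K}V(\tau)\psi^*$, at first in scalar products with vectors $\chi$ as above. On $E$, its norm is $e^{-\pi c}\|V(t)\psi^*\|\le1$. Off $E$ we have $\Delta^{1/2}V(t)\psi^*=JV(t)\psi$, so its norm is again at most $1$.

Hence $g=\langle J\psi,\tilde G\rangle$ is holomorphic and $|g|\le1$. As $J$ commutes with the modular group, $g(t)=\langle V(t)\psi,e^{i\theta(t)(K+c)}\psi\rangle$ near $0$. By (3.2), Lemma 3.1 applies with $\gamma=\mu(E)\langle K+c\rangle_\psi-\mathcal E$, and this number is therefore nonnegative. ∎

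Remainder terms like the one in (3.1) are familiar from recovery inequalities [JRSWW18]. From now on we take $c=\|\psi^*\|^2/(2\pi\|\psi\|^2)$ unless stated otherwise. This choice is admissible, and $c_n\|\psi_n\|^2\to0$ along any excitation.

We call $z$ a *Pick curve* if it is a rational map into $\mathbb C^{1+d}$ with real coefficients, $z(0)=0$, and $\operatorname{Im}z(\tau)\in\overline{V_+}$ on $\mathbb C_+$. By the spectrum condition, Theorem 3.2 applies to $V(\tau)=U(z(\tau))$ and finite energy vectors, with $\mathcal E=\dot z(0)\cdot\langle P\rangle_\psi$. Straight lines already have two consequences.

**Corollary 3.3.** *Let $D\subset O$ be the double cones over concentric balls of radii $r<R$. Every finite energy vector $\psi\in\mathbb C[H(D)]$ with $\|\psi^*\|\le\|\psi\|$ satisfies*

$$-\langle\log\Delta\rangle_\psi\ge\pi(R-r)\langle P_0\rangle_\psi .$$

*Proof.* Use part b) with $z(\tau)=(\tau,\mathbf 0)$, $E=\{|t|>R-r\}$ and $c=0$. ∎

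For $\psi=u\Omega$, this is a converse to Longo's Bekenstein-type bound of the relative entropy by $2\pi R\langle P_0\rangle_\psi$ [Lon25].

The second consequence concerns chiral theories. These are nets over the intervals of $\mathbb R$, covariant under a group $e^{itP}$ with $P\ge0$. Definitions 2.1 and 2.2 apply with $O'=\mathbb R\setminus\overline O$ and $p=1$.

**Corollary 3.4.** *In a chiral theory, let $O$ be a union of finitely many disjoint bounded intervals $(a_j,b_j)$. Every excitation at $x\in O$ satisfies*

$$\lim_n\langle K\rangle_{\psi_n}=\Big(\sum_j\Big(\frac1{x-a_j}+\frac1{b_j-x}\Big)\Big)^{-1}.$$

*Proof.* Take $V(\tau)=e^{i\tau P}$. For large $n$, part a) applies to any fixed compact set $E\subset O'-x$. Part b) applies if $\mathbb R\setminus E$ is a compact neighbourhood of $0$ in $O-x$. In both cases, $\mu(E)$ can be made arbitrarily close to $\int_{\mathbb R\setminus O}(y-x)^{-2}dy$, which is the stated sum. ∎

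This function was found for the free fermion in [CH09] and conjectured to be universal in [ABCH17].

## 4. Comparison with Double Cones

The conformal Killing field of $D=D(a,b)$ and its charge on a light ray are

$$\zeta_D(x):=\frac{(b-x)^2(a-x)-(a-x)^2(b-x)}{(a-b)^2},\qquad\kappa_D(x,p):=\zeta_D(x)\cdot p.\tag{4.1}$$

The function $\kappa_D$ is constant along the ray $x+\mathbb Rp$. For $a=-b=(R,\mathbf 0)$ and $x=(0,\mathbf x)$ it equals $p_0(R^2-|\mathbf x|^2)/2R$. In particular, $\kappa_D>0$ if and only if the ray meets $D$.

For $x\in O$ we define

$$\kappa^-(x,p):=\sup_{D\subset O}\kappa_D(x,p),\qquad\kappa^+(x,p):=\inf_z\frac{\dot z(0)\cdot p}{\mu(\{t:x+z(t)\in O'\})},$$

where $z$ runs through the Pick curves for which the denominator is positive. Both quantities are purely geometric.

### 4.1. Conformal Orbits

**Lemma 4.1.** *Let $D$ be a double cone.*

*a) If $x\in D$, there is a Pick curve with $\dot z(0)=\zeta_D(x)$ and $x+z(t)\in D$ for $|t|<2$.*

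*b) If $x$ is spacelike to $\overline D$, there is a Pick curve with $\dot z(0)=-\zeta_D(x)$ and $x+z(t)\in D$ for $|t|>2$.*

*In particular, $\kappa^+\le-\kappa_D$ for every $D\subset O'$.*

*Proof.* Let $x=0$ and $\iota(w):=w/w^2$. This involution is conformal and maps the backward tube onto the forward tube. Put $v:=\iota a-\iota b$ and $w:=\frac12(\iota a+\iota b)$. Then $v^2=(a-b)^2/(a^2b^2)>0$ and $\iota v=\zeta_D(0)$. By the sign of $\kappa_D$, the vector $v$ is future directed in case a) and past directed in case b). So $z(\tau):=\iota(w\pm v/\tau)$ is a Pick curve with the required derivative, where the upper sign refers to a).

On the stated parameter ranges, $w\pm v/t$ is timelike in case a). In case b) it is spacelike, because $(w+sv)^2$ is convex in $s$ and negative at $s=\pm\frac12$. Thus $z$ describes a timelike curve without poles from $b$ to $a$, passing through $t=\infty$ in case b). Such a curve lies in $D$. The last claim follows from $\mu(\{|t|>2\})=1$. ∎

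**Lemma 4.2.** *Let $L\subset H$ be a real subspace such that $U(z)L\subset H'$ for all $z$ in a double cone whose closure is spacelike to $0$. Let $\psi_n,\psi_n'\in\mathbb C[L]$ have bounded energy and tend to $0$ in the graph norm of $S$. If $\langle P_0\rangle_{\psi_n-\psi_n'}\to0$, then $\langle K\rangle_{\psi_n}-\langle K\rangle_{\psi_n'}\to0$.*

*Proof.* Lemma 4.1 b) and Theorem 3.2 a) give $\mathcal S(\phi)\le C(\langle P_0\rangle_\phi+\|\phi^*\|^2)$ on $\mathbb C[L]$. The claim follows from (2.1), because $\mathcal S^{1/2}$ is a seminorm. ∎

### 4.2. Propagation along Light Rays

Lemma 4.1 a) only covers double cones containing $x$. To use all double cones met by the ray, we have to move the excitation along it. No field equation is available for this, and we replace it by Dyson's wave equation in one extra dimension [Dys58]. We write $M:=\sqrt{P\cdot P}$ and

$$W(z,y):=U(z)\cos(yM).\tag{4.2}$$

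**Lemma 4.3.** *Let $p=(1,\mathbf p)$ be lightlike, $s\in\mathbb R$, and $N'$ a double cone containing $x+sp$. There are a double cone $N\ni x$ and a bounded continuous function $m$ on $\overline{V_+}$ such that $m(P)H(N)\subset H(N')$, and $m(q)\to1$ as $q_0\to\infty$, $q/q_0\to p$.*

*Proof.* Choose $N$ with $\overline N+sp\subset N'$. Let $h$ be a vector of $H(N)$ smeared with a real test function supported close to $0$, and let $h'\in H(N')'$. The smooth function $\operatorname{Im}\langle h',W(z,y)h\rangle$ solves the wave equation on $\mathbb R^{1+(d+1)}$. It is even in $y$ and vanishes for $y=0$ and $z$ near $sp$. By Holmgren's theorem it vanishes on a neighbourhood $\mathcal U$ of $(sp,0)$ that is independent of $h,h'$. Hence $W(z,y)h\in H(N')$ on $\mathcal U$.

Write $X=(\mathbf z,y)$. Let $w_0,w_1$ be the real distributions on $\mathbb R^{d+1}$ with Fourier transforms $\cos(s|k|)$ and $\sin(s|k|)/|k|$. Let $\chi$ be a real test function with $\chi(s\mathbf p,0)=1$ and $\{s\}\times\operatorname{supp}\chi\subset\mathcal U$. Then

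$$\int\chi\,\big(w_0W-w_1\partial_{z_0}W\big)\big|_{z_0=s}\,h\;dX=m(P)h$$

lies in $H(N')$. Here $m(q)=\frac12\sum_\pm\mathfrak m(\mathbf q,\pm\sqrt{q^2})$, with

$$\mathfrak m(k)=\int\hat\chi(l)\,e^{is|k|}\Big(\cos(s|k-l|)-i\frac{|k|}{|k-l|}\sin(s|k-l|)\Big)\frac{dl}{(2\pi)^{d+1}}.$$

The integrand is bounded by $(2+|s||l|)|\hat\chi(l)|$. As $|k|\to\infty$ with $k/|k|\to u$, it tends to $\hat\chi(l)e^{is\,u\cdot l}$. So $\mathfrak m$ is bounded and tends to $\chi(su)$, which gives the stated limit of $m$. Since $m$ is bounded, the smearing of $h$ can be removed. ∎

### 4.3. Bounds for Arbitrary Regions

**Theorem 4.4.** *Every excitation at $(x,p)$ satisfies*

$$\kappa^-(x,p)\le\liminf_n\langle K\rangle_{\psi_n}\le\limsup_n\langle K\rangle_{\psi_n}\le\kappa^+(x,p).$$

*Proof.* Let $z$ be a Pick curve and $E\subset\{t:x+z(t)\in O'\}$ compact. For large $n$ we have $D_n+z(t)\subset O'$ for all $t\in E$. Theorem 3.2 a) gives $\mu(E)\limsup\langle K\rangle_{\psi_n}\le\dot z(0)\cdot p$, and the upper bound follows.

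For the lower bound, normalize $p_0=1$ and let $D\subset O$ with $\kappa_D>0$. Choose a point $x'\in D$ on the ray, the curve $z$ of Lemma 4.1 a) for $x'$, and $0<T<2$. Choose $N'\ni x'$ so small that $N'+z(t)\subset D$ for $|t|\le T$. Take $N\subset O$ and $m$ from Lemma 4.3, and put $\psi_n':=m(P)\psi_n$.

For large $n$ we have $\psi_n'\in\mathbb C[H(N')]$ and $(\psi_n')^*=m(P)\psi_n^*$. By (2.2), $\langle P_0\rangle_{\psi_n-\psi_n'}\to0$, so also $\langle P\rangle_{\psi_n'}\to p$. Theorem 3.2 b) with $E=\{|t|>T\}$ gives $\liminf\langle K\rangle_{\psi_n'}\ge\frac T2\kappa_D$. Lemma 4.2 with $L=H(N)+H(N')$ transfers this bound to $\psi_n$. Now let $T\to2$. ∎

In a conformal theory, bounds by double cones follow from the monotonicity of modular operators under inclusions, and comparisons of this kind are used in [ABCH17]. In Theorem 4.4, the modular operators of the double cones are themselves unknown.

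When the two bounds meet, the remainder in (3.1) also controls the modular group.

**Corollary 4.5.** *Let $p_0=1$ and $\kappa^+(x,p)\le\kappa\le\kappa^-(x,p)$. For an excitation at $(x,p)$, put $\varepsilon_n:=\|\psi_n\|^2$ and $\phi_n:=\psi_n/\|\psi_n\|$. Then $\langle K\rangle_{\psi_n}\to\kappa$, and locally uniformly in $t$,*

$$\big\|\Delta^{-it\varepsilon_n}\phi_n-e^{2\pi i\kappa t\varepsilon_nP_0}\phi_n\big\|\to0.\tag{4.3}$$

*Proof.* The first claim is Theorem 4.4. The operators $\varepsilon_n|K|$ and $\varepsilon_nP_0$ have bounded expectations in $\phi_n$. Hence the functions

$$f_n(s,s'):=\|e^{is\varepsilon_nK}\phi_n-e^{is'\varepsilon_nP_0}\phi_n\|$$

are equicontinuous. Let $f$ be a locally uniform limit of a subsequence.

Given $\eta>0$, choose a Pick curve and a compact set $E\subset\{t:x+z(t)\in O'\}$ with $\mu(E)=1$ and $\kappa':=\dot z(0)\cdot p\in[\kappa,\kappa+\eta]$. This is possible after rescaling the parameter. Substitute $t\to\varepsilon_nt$ in (3.1). We have $\varepsilon_nc_n\to0$, and the expectation of $\varepsilon_n|\mathbf P-\mathbf pP_0|$ in $\phi_n$ tends to $0$ by (2.2). Fatou's lemma therefore gives

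$$\int f(t,\kappa't)^2\,\frac{dt}{t^2}\le2\pi\eta .$$

Letting $\eta\to0$, we find $f(t,\kappa t)=0$ for all $t$. ∎

## 5. Regions with Universal Local Temperature

**Definition 5.1.** A strictly convex set $B$ is *round* if any two of its boundary points lie on the boundaries of two intersecting open balls contained in $B$.

By Blaschke's rolling theorem, a $C^2$ strictly convex set is round if all its principal radii of curvature exceed $\frac14\operatorname{diam}B$. Examples are all small $C^2$-perturbations of a ball, and all ellipsoids whose longest and shortest axes have ratio less than $\sqrt2$.

**Theorem 5.2.** *Let $x\in O$, let $p=(1,\mathbf p)$ be lightlike, and let $(0,\mathbf x)$ be the point where the ray $x+\mathbb Rp$ crosses $B$. In each of the following cases, for every net, every $H$ associated with $O$ and every excitation at $(x,p)$,*

$$\lim_{n\to\infty}\langle K\rangle_{\psi_n}=\kappa,$$

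*and the modular group satisfies (4.3).*

*a) Let $d\ge1$ and $B=\{|\mathbf x|<R\}$. Then $\kappa=(R^2-|\mathbf x|^2)/2R$.*

*b) Let $d\ge2$, let $B$ be round, and put $h(\nu):=\sup_{\mathbf y\in B}\nu\cdot(\mathbf y-\mathbf x)$. Then*

$$\kappa=\inf_{\substack{|\nu|=|\nu'|=1\\ \nu\neq-\nu'}}\frac{h(\nu)(1-\nu'\cdot\mathbf p)+h(\nu')(1+\nu\cdot\mathbf p)}{1+\nu\cdot\nu'}.\tag{5.1}$$

*c) Let $d\ge2$ and let $B$ have $C^2$ boundary; it need not be convex or connected. Fix $\epsilon>0$. Assume that $\delta(\mathbf x)$ is sufficiently small, depending on $B$ and $\epsilon$, and that $|\mathbf p\cdot\nu|\le1-\epsilon$, where $\nu$ is the inner normal at the boundary point nearest to $\mathbf x$. Then*

$$\kappa=\max_{|\mathbf n|=1}\frac{1-\mathbf n\cdot\mathbf p}{\rho(\mathbf n)^{-1}+\rho(-\mathbf n)^{-1}},\tag{5.2}$$

*where $\rho(\mathbf n)$ is the largest $\rho$ such that the ball of radius $\rho$ around $\mathbf x+\rho\mathbf n$ lies in $B$. As $\delta(\mathbf x)\to0$,*

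$$\frac1\kappa=\frac1{\delta(\mathbf x)}+\frac k2+o(1),\tag{5.3}$$

*where $k$ is the normal curvature of $\partial B$ in the direction of the tangential part of $\mathbf p$, counted as positive for convex $B$.*

By Corollary 4.5, it suffices to prove the geometric inequalities $\kappa^+\le\kappa\le\kappa^-$. We begin with part b).

*Proof of Theorem 5.2 b).* We only use the charges $\kappa_D$, which are constant along the ray. So we may take $x=(0,\mathbf x)$ and choose this point as the origin. Put $h_O(r):=\sup_{z\in O}r\cdot z$. For $r_+\propto(1,-\nu)$ and $r_-\propto(1,\nu')$, the quotient in (5.1) is

$$\frac{h_O(r_+)\,r_-\cdot p+h_O(-r_-)\,r_+\cdot p}{r_+\cdot r_-}.\tag{5.4}$$

Choose $w$ with $\pm r_\pm\cdot w=h_O(\pm r_\pm)$. The double cones $D_T=D(w+Tr_-,w-Tr_+)$ lie in the wedge $\{z:\pm r_\pm\cdot z>h_O(\pm r_\pm)\}\subset O'$. By (4.1), $-\kappa_{D_T}$ tends to (5.4) as $T\to\infty$. Thus $\kappa^+\le\kappa$ by Lemma 4.1.

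It remains to find $D\subset O$ with $\kappa_D=\kappa$. Fix a lightlike $\bar p$ with $p\cdot\bar p=2$, and give $\{p,\bar p\}^\perp\cong\mathbb R^{d-1}$ its Euclidean norm. For $u,v$ in this space with $|u|=1$, and $s\in\mathbb R$, put

$$r(v,s):=|v|^2p+2sv+s^2\bar p,\qquad r_\pm:=r(v\pm\tfrac u2,s).$$

These vectors are lightlike or zero, and $r_+\cdot r_-=r_\pm\cdot p=2s^2$. For $s\ne0$ they represent all pairs of distinct lightlike directions different from that of $p$, and (5.4) becomes

$$\Phi(u,v,s):=h_O(r_+)+h_O(-r_-).$$

This function is continuous and proper, so $\kappa=\min\Phi$. We fix a minimizer $(u,v,s)$.

By strict convexity, $h_O(\pm r_\pm)=\pm r_\pm\cdot y_\pm$ for unique points $y_\pm\in\{0\}\times\partial B$. Moreover, $\Phi$ is differentiable with $d\Phi=y_+\cdot dr_+-y_-\cdot dr_-$. If $r_+$ or $r_-$ vanishes, then so does its differential, and we choose the corresponding boundary point arbitrarily.

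Roundness provides two intersecting balls touching $\partial B$ at $y_+$ and $y_-$, and with them a double cone $D=D(a,b)\subset O$. The centres of these balls lie on the normals at $y_\pm$. Hence $a-y_+$ is proportional to $r_+$ and $b-y_-$ is proportional to $r_-$, whenever these vectors are nonzero. Since $r_\pm\cdot r_\pm=r_\pm\cdot dr_\pm=0$, the function

$$\Phi_D:=a\cdot r_+-b\cdot r_-$$

has a critical point at $(u,v,s)$, with value $\kappa$.

We compute this value. Write $z\cdot r(v,s)=z_1|v|^2+2s\langle z_\perp,v\rangle+z_2s^2$, so that $z_1=z\cdot p$ and $z^2=z_1z_2-|z_\perp|^2$. A change of $\bar p$ amounts to a substitution $v\to v+sv_0$. As $a-b$ is timelike, we may therefore assume $a_\perp=b_\perp$. Then $a_1>b_1$, $a_2>b_2$, and

$$\Phi_D=a_1|v+\tfrac u2|^2-b_1|v-\tfrac u2|^2+2s\langle a_\perp,u\rangle+(a_2-b_2)s^2 .$$

Criticality in $v$ and $s$ gives

$$s=-\frac{\langle a_\perp,u\rangle}{a_2-b_2},\qquad\kappa=-\frac{a_1b_1}{a_1-b_1}-\frac{\langle a_\perp,u\rangle^2}{a_2-b_2}.$$

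If $s\ne0$, criticality under joint rotations of $u$ and $v$ shows that $u$ is parallel to $a_\perp$. If $s=0$, joint orthogonal transformations of $u$ and $v$ leave $r_\pm$ unchanged. They thus produce minimizers with the same $a,b$ and arbitrary $u$, and the formula for $s$ forces $a_\perp=0$. In both cases $\langle a_\perp,u\rangle^2=|a_\perp|^2$, and

$$\kappa=-\frac{a_1b_1}{a_1-b_1}-\frac{|a_\perp|^2}{a_2-b_2}=\frac{b^2a_1-a^2b_1}{(a-b)^2}=\kappa_D.\qquad∎$$

*Proof of Theorem 5.2 a).* For $d\ge2$, both balls in the preceding proof can be taken to be $B$, so $\kappa=\kappa_O$.

For $d=1$, use light cone coordinates $z^\pm$ with $z\cdot p=z^+$ and $O=\{|z^+|,|z^-|<R\}$. For small $\eta>0$ and any $C>0$,

$$z^+(\tau)=\tau,\qquad z^-(\tau)=\frac{C\tau}{\eta^2-\tau^2}$$

is a Pick curve. If $\pm(x^++t)>R$ and $C$ is large, then $\mp(x^-+z^-(t))>R$, and so $x+z(t)\in O'$. Letting $C\to\infty$, we obtain

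$$\kappa^+\le\Big(\frac1{R-x^+}+\frac1{R+x^+}\Big)^{-1}=\kappa_O\le\kappa^-.\qquad∎$$

*Proof of Theorem 5.2 c).* Again take $x=(0,\mathbf x)$ as the origin, and write $\delta=\delta(\mathbf x)$. For lightlike $n$, let $a$ and $b$ be the future and past endpoints of the chord $\mathbb Rn\cap O$. Write $a=n/\alpha$, $b=-n/\alpha'$ and $F(n):=\alpha+\alpha'$. For $n=(1,\mathbf n)$ we have $\alpha=1/\rho(\mathbf n)$ and $\alpha'=1/\rho(-\mathbf n)$. So (5.2) is the maximum of $n\cdot p/F(n)$.

There is $s_0>0$ such that every boundary point is touched by an inner and an outer ball of radius $s_0$. The function $1/(2\rho)$ is the support function of the image of $\mathbb R^d\setminus B$ under inversion at $\mathbf x$. Comparison with the two balls at the nearest boundary point gives $\delta/\rho(\mathbf n)=1-\nu\cdot\mathbf n+o(1)$ uniformly as $\delta\to0$. Thus a maximizer satisfies $\mathbf n=-\mathbf p+o(1)$. Since $|\mathbf p\cdot\nu|\le1-\epsilon$, it has $\rho(\pm\mathbf n)=O(\delta)$.

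For small $\delta$, the maximizing chord therefore ends transversally on the $C^2$ parts of the null hypersurfaces $t=\pm\delta(\cdot)$. Let $r,r'$ be their lightlike normals at $a,b$, normalized by $r\cdot a=1$ and $r'\cdot b=-1$. Then $r\cdot n=\alpha$, $r'\cdot n=\alpha'$, and $dF=(r+r')\cdot dn$ by the implicit function theorem. Scale $n$ so that $\alpha+\alpha'=1$. Lagrange's condition reads

$$p/\kappa=r+r'-gn,$$

and $p^2=0$ gives $g=r\cdot r'$.

Now move the endpoints along the null generators, to $\tilde a=a+\lambda r$ and $\tilde b=b-\lambda'r'$. Then

$$\tilde a^2=2\lambda,\quad\tilde b^2=2\lambda',\quad\frac{\tilde a\cdot p}\kappa=\frac1\alpha+\lambda g\alpha',\quad-\frac{\tilde b\cdot p}\kappa=\frac1{\alpha'}+\lambda'g\alpha,$$

and consequently, for all real $\lambda,\lambda'$,

$$\tilde b^2\,\tilde a\cdot p-\tilde a^2\,\tilde b\cdot p=2\kappa\Big(\frac\lambda{\alpha'}+\frac{\lambda'}\alpha+\lambda\lambda'g\Big)=\kappa\,(\tilde a-\tilde b)^2.\tag{5.5}$$

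The two generators can be written as $\tilde a=(s,\mathbf y_1+s\nu_1)$ and $\tilde b=(-s,\mathbf y_2+s\nu_2)$. Here $\mathbf y_1,\mathbf y_2$ are boundary points at distance $O(\delta)$ from each other, with inner normals $\nu_1,\nu_2$. For $s=s_0$ we get two intersecting inner balls, hence $D(\tilde a,\tilde b)\subset O$. For $s=-s_0$ we get two intersecting outer balls, hence $D(\tilde b,\tilde a)\subset O'$. By (5.5), their charges are $\kappa$ and $-\kappa$. This proves $\kappa^+\le\kappa\le\kappa^-$.

For (5.3), expand the equation $\rho=\delta(\mathbf x+\rho\mathbf n)$ to second order. With $k(\mathbf n)$ the normal curvature in the direction of the tangential part of $\mathbf n$, this gives

$$\frac1{\rho(\mathbf n)}=\frac{1-\nu\cdot\mathbf n}\delta+\frac{1+\nu\cdot\mathbf n}2\,k(\mathbf n)+o(1),$$

uniformly for $\mathbf n$ near $\pm\mathbf p$. So $F(1,\mathbf n)=2/\delta+k(\mathbf n)+o(1)$. Evaluating (5.2) at $-\mathbf p$ and at the maximizer gives the two inequalities contained in (5.3). ∎

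**Remark 5.3.** Let $B=-B$ be round and $\mathbf x=0$. Then

$$\beta(0,p)=\pi h(\mathbf p).$$

Indeed, $\kappa\le\Phi(u,0,0)=h(\mathbf p)/2$. Conversely, the largest inner ball at the boundary point with outer normal $\mathbf p$ meets its mirror image, and the two define a double cone with charge $h(\mathbf p)/2$.

At the centre of a round ellipsoid with semi-axes $R_j$, every theory therefore has $\beta=\pi(\sum_jR_j^2p_j^2)^{1/2}$. Unless $B$ is a ball, this is not the restriction of a linear function of $p$. So the modular Hamiltonian is not given by a vector field, even to leading order.

## 6. A Region without Universal Local Temperature

Let $d=3$, and let $B$ be the regular tetrahedron $\{\sqrt2|x_1|-x_3<\sqrt2,\ \sqrt2|x_2|+x_3<\sqrt2\}$. In the boosted frame with time coordinate $(\sqrt3t-x_3)/\sqrt2$, its region reads

$$O=\big\{|x_2|-1<t<1-|x_1|,\quad|x_1|-1<2t+\sqrt3x_3<1-|x_2|\big\}.\tag{6.1}$$

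We work in this frame and put $p=(1,0,0,1)$ and $n=(1,0,0,-1)$.

**Theorem 6.1.** *Consider the region (6.1) and excitations at $(0,p)$.*

*a) For the generalized free field with $\mathcal H=L^2(V_+,d^4q/\sqrt{q^2})$, let $H(D)$ and $H$ be generated by the real test functions on $D$ and on $O$. Excitations exist, and all of them satisfy $\langle K\rangle_{\psi_j}\to1$.*

*b) For the free massless scalar field together with the Maxwell field, let $H(D)$ and $H$ be the intersections of the spaces of all wedges containing $D$ and $O$. There is an excitation with $\liminf\langle K\rangle_{\psi_j}\ge10/9$.*

*Proof.* a) Excitations exist by Lemma 2.3. We have $tn\in O$ for $|t|<1$ and $n\cdot p=2$. So Theorem 3.2 b) with $V(\tau)=U(\tau n)$ gives $\liminf\langle K\rangle_{\psi_j}\ge1$.

This field is the restriction of the massless field on $\mathbb R^{1+4}$ to the hyperplane $y=0$. For real test functions $f,g$, the number $\operatorname{Im}\langle\hat f,W(z,y)\hat g\rangle$ is the smeared commutator function of the latter. Hence $W(z,y)H(D)\subset H'$ whenever $(D+z)\times\{y\}$ is spacelike to $O\times\{0\}$. Take

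$$V(\tau)=W\big((z_0,\mathbf 0),y\big),\qquad z_0=\frac{2\tau}{1-\tau^2},\quad y=\frac{2\tau^2}{1-\tau^2}.$$

The functions $z_0\pm y=2\tau/(1\mp\tau)$ preserve $\mathbb C_+$, and $0\le M\le P_0$. So $V$ is a family of contractions, with $\mathcal E=2\langle P_0\rangle_\psi$. For real $|\tau|>1$ we have $|y|>1+|z_0|$, while $O\subset\{|t|<1\}$. Theorem 3.2 a) thus applies to compact subsets of $\{|\tau|>1\}$, a set with $\mu=2$. It gives $\limsup\langle K\rangle_{\psi_j}\le1$.

b) We use Fronsdal's observation that the massless particles of all helicities together admit additional translations [Fro86]. Let $\mathcal H$ be the even part of $L^2(\mathbb C^2)$, with the natural action of $SL(2,\mathbb C)$ and momentum

$$q(\xi)=\big(|\xi_1|^2+|\xi_2|^2,\ 2\operatorname{Re}\bar\xi_1\xi_2,\ 2\operatorname{Im}\bar\xi_1\xi_2,\ |\xi_1|^2-|\xi_2|^2\big).$$

This is the direct sum of the massless representations of integer helicity.

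For a wedge $\mathcal W=\{r\cdot z<0<r'\cdot z\}$, let $\ell,\ell'$ be the complex lines on which $q$ is proportional to $r,r'$. The space $H(\mathcal W)$ is defined by the modular data

$$(\Delta_{\mathcal W}^{it}\psi)(\xi+\xi')=\psi(e^{\pi t}\xi+e^{-\pi t}\xi'),\qquad(J_{\mathcal W}\psi)(\xi+\xi')=\overline{\psi(\xi-\xi')},$$

where $\xi\in\ell$, $\xi'\in\ell'$. Translates and intersections of these spaces form a local net of standard subspaces [BGL02]. As $B$ is convex, each double cone in $O'$ is spacelike to a wedge containing $O$. So $H$ is associated with $O$.

Let $X$ be a real quadratic form on $\mathbb C^2\cong\mathbb R^4$ with $X\le0$ on $\ell$ and $X\ge0$ on $\ell'$. We claim that $e^{iX}H(\mathcal W)\subset H(\mathcal W)$. Split $X(\xi+\xi')$ into $X(\xi)$, $X(\xi')$ and a mixed term. The unitary given by the mixed term commutes with the modular data. The other two are covered by the converse of Borchers' theorem [BGL02]. It states that $T(s)=e^{isA}$ maps a standard subspace into itself for $s\ge0$ if $\pm A\ge0$, $\Delta^{it}T(s)\Delta^{-it}=T(e^{\mp2\pi t}s)$ and $JT(s)J=T(-s)$.

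Now let $0<\lambda<1$, and suppose that $X(\xi)\in q(\xi)\cdot\overline O$ for all $\xi$. For every wedge $\mathcal W+w\supset O$, the claim applies to $\lambda(X-w\cdot q)$. Hence

$$e^{i\lambda X}H(D)\subset H\qquad\text{for }D\subset(1-\lambda)O.\tag{6.2}$$

The same holds with a double cone around $0$ in place of $O$, and then every sufficiently small $X$ is allowed. Differentiating at $X=0$ shows that $iX\cdot(\hat f\circ q)\in H(D)$ for every quadratic form $X$ and every real test function $f$ on $D\ni0$.

Consider the forms

$$X_t=X_0+tY,\qquad X_0=-\tfrac13\operatorname{Re}(\xi_2^2),\qquad Y=2|\xi_1|^2+\tfrac13\operatorname{Re}(\xi_1^2)\ge0 .$$

We have $n\cdot q=2|\xi_1|^2$, $|\xi_1^2-\xi_2^2|^2=q_2^2+q_3^2$ and $|\xi_1^2+\xi_2^2|^2=q_1^2+q_3^2$. So $X_1(\xi)=q(\xi)\cdot z$ for some $z$ in the disc of radius $\frac13$ around $n$ parallel to the $x_2x_3$-plane. The same holds for $X_{-1}$ and the disc around $-n$ parallel to the $x_1x_3$-plane. Both discs lie in $\overline O$ by (6.1), because $\frac23<\sqrt3-1$. By convexity, (6.2) applies to $X_t$ for $|t|\le1$.

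Fix a real compactly supported test function $f$ with $\hat f(0)\neq0$, and define

$$\psi_j(\xi):=C_j\,i(\operatorname{Re}\xi_1)^2\,\hat f\big((q(\xi)-j^3p)/j\big),$$

normalized to energy $1$. These vectors are localized within distance $O(1/j)$ of $0$, and $\psi_j^*$ is obtained by replacing $p$ with $-p$. They are concentrated, up to rapidly decreasing tails, where $|\xi_1|^2=j^3+O(j)$ and $|\xi_2|^2=O(1/j)$. Hence they form an excitation at $(0,p)$, and $\psi_j':=e^{i\lambda X_0}\psi_j$ satisfies $\langle P_0\rangle_{\psi_j-\psi_j'}\to0$.

The phase $\varphi$ of $\xi_1$ has density proportional to $\cos^4\varphi$, for which $\cos2\varphi$ has mean $\frac23$. Thus $\langle Y\rangle_{\psi_j'}\to\frac{20}9$. By (6.2), Theorem 3.2 b) applies to $\psi_j'$ with $V(\tau)=e^{i\lambda\tau Y}$ and $E=\{|t|>1\}$. Together with Lemma 4.2 for $L=H$, it gives $\liminf\langle K\rangle_{\psi_j}\ge\frac{10}9\lambda$. Now let $\lambda\to1$.

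Finally, $\psi_j$ lies in the subspace of helicities $0,\pm1$. This subspace reduces all wedge spaces, and hence $H$ and $K$. So the estimate holds in the theory of the scalar and Maxwell fields. ∎

The field in part a) does not have the time-slice property. Theorem 6.1 therefore shows that Theorem 5.2 cannot be extended to all convex regions under the present assumptions. It leaves open whether stronger assumptions, such as the existence of a stress-energy tensor, restore universality for all shapes. We also do not settle the case of several intervals in non-chiral two-dimensional theories.

## References

[ABCH17] R. Arias, D. Blanco, H. Casini, M. Huerta, Local temperatures and local terms in modular Hamiltonians, *Phys. Rev. D* 95 (2017), 065005.

[ACHP17] R. Arias, H. Casini, M. Huerta, D. Pontello, Anisotropic Unruh temperatures, *Phys. Rev. D* 96 (2017), 105019.

[AF26] R. E. Arias, D. Fondevila, Modular Hamiltonian and modular flow of a massive scalar in an interval, arXiv:2611.21739.

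[AZ05] H. Araki, L. Zsidó, Extension of the structure theorem of Borchers and its application to half-sided modular inclusions, *Rev. Math. Phys.* 17 (2005), 491–543.

[BCM23] H. Bostelmann, D. Cadamuro, C. Minz, On the mass dependence of the modular operator for a double cone, arXiv:2209.04681.

[BDL90] D. Buchholz, C. D'Antoni, R. Longo, Nuclear maps and modular structures II, *Commun. Math. Phys.* 129 (1990), 115–138.

[BGL93] R. Brunetti, D. Guido, R. Longo, Modular structure and duality in conformal quantum field theory, *Commun. Math. Phys.* 156 (1993), 201–219.

[BGL02] R. Brunetti, D. Guido, R. Longo, Modular localization and Wigner particles, *Rev. Math. Phys.* 14 (2002), 759–785.

[Bor92] H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, *Commun. Math. Phys.* 143 (1992), 315–332.

[BW75] J. Bisognano, E. Wichmann, On the duality condition for a Hermitian scalar field, *J. Math. Phys.* 16 (1975), 985–1007.

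[CH09] H. Casini, M. Huerta, Reduced density matrix and internal dynamics for multicomponent regions, *Class. Quantum Grav.* 26 (2009), 185005.

[CL25] R. Correa da Silva, G. Lechner, Inclusions of standard subspaces, arXiv preprint, June 2025.

[CMS26] A. Chialastri, C. Minz, K. Sanders, Bounds on relative modular Hamiltonians in general QFT, arXiv:2605.27198.

[Dys58] F. J. Dyson, Integral representations of causal commutators, *Phys. Rev.* 110 (1958), 1460–1464.

[Fre85] K. Fredenhagen, On the modular structure of local algebras of observables, *Commun. Math. Phys.* 97 (1985), 79–89.

[Fro86] C. Fronsdal, Massless particles, orthosymplectic symmetry and another type of Kaluza–Klein theory, in *Essays on Supersymmetry*, Reidel, 1986.

[HL82] P. Hislop, R. Longo, Modular structure of the local algebras associated with the free massless scalar field theory, *Commun. Math. Phys.* 84 (1982), 71–85.

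[HLM26] S. Hollands, R. Longo, G. Morsella, Bekenstein's bound for wave packets, arXiv:2602.03606.

[JRSWW18] M. Junge, R. Renner, D. Sutter, M. Wilde, A. Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, *Ann. Henri Poincaré* 19 (2018), 2955–2978.

[Lon25] R. Longo, A Bekenstein-type bound in QFT, *Commun. Math. Phys.* 406 (2025).
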